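\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sig}{\Sigma}

\title{The exact minimum number of permutation dot products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $A$ and $B$ are sets of $n\ge 10^5$ real numbers, then $\sum_i a_ib_{\pi(i)}$ takes at least $\binom{n+1}{3}+1$ values as $\pi$ runs over $S_n$, with equality exactly when both sets are arithmetic progressions. For large $n$ the same holds in every field of characteristic zero, and the minimum in characteristic $p$ is $\min\{p,\binom{n+1}{3}+1\}$.

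The method also gives the exact minimum for large strictly supermodular matrices, and proves a conjecture of Carpenter, Defant and Kravitz on more than two sets.
\end{abstract}

\maketitle

\section{Introduction}

For $n$-element subsets $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$ of a field, write
\[
\Sig(A,B):=\Bigl\{\sum_{i=1}^n a_ib_{\pi(i)}:\ \pi\in S_n\Bigr\},
\qquad N_n:=\binom{n+1}{3}.
\]
Pohoata \cite{P26} proved that $|\Sig(A,B)|\ge cn^3$ for real sets, with an unspecified absolute constant $c>0$. Carpenter, Defant and Kravitz \cite{CDK1} obtained this bound independently, in all fields of characteristic zero. These results improved on the bound $n^{5/2-o(1)}$ that follows from the anticoncentration theorems of \cite{DNPTV,HPZ}. Here we find the exact minimum for large $n$, together with the extremal sets and the second smallest value.

\begin{theorem}\label{thm:real}
Let $A,B\subset\RR$ have $n\ge 10^5$ elements each. Then
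\[
|\Sig(A,B)|\ \ge\ \binom{n+1}{3}+1,
\]
with equality if and only if $A$ and $B$ are both arithmetic progressions. For every other pair, $|\Sig(A,B)|\ge\binom{n+1}{3}+n$.
\end{theorem}

The last bound is attained too. For $A=\{1,\dots,n-1,n+1\}$ and $B=\{1,\dots,n\}$, all the sums are integers, and the largest exceeds the smallest by $N_n+n-1$.

Our second result is a Cauchy--Davenport-type version of Theorem~\ref{thm:real} over an arbitrary field. We know of no earlier cubic bound in positive characteristic.

\begin{theorem}\label{thm:field}
There is an absolute constant $n_0$ with the following property. Let $\FF$ be a field of characteristic $p$, where we set $p=\infty$ in characteristic zero, and let $A,B\subset\FF$ have $n\ge n_0$ elements each. If $A$ and $B$ are both arithmetic progressions, then $|\Sig(A,B)|=\min\{p,N_n+1\}$. Otherwise,
\[
|\Sig(A,B)|\ \ge\ \min\{p,\ N_n+n\}.
\]
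\end{theorem}

Some restriction on $n$ is needed here. The sets $A=B=\{\pm1,\pm i\}\subset\CC$ give only the nine values $0,\pm2,\pm2i,\pm4,\pm4i$, while four-term progressions give eleven.

For an $n\times n$ matrix $M=(m_{ij})$, let $\Sig(M):=\{\sum_i m_{i,\pi(i)}:\pi\in S_n\}$. Pohoata \cite[Section 6]{P26} asked for natural conditions on $M$ under which his theorem extends to $\Sig(M)$. One such condition is that $M$ be real and \emph{strictly supermodular} (the strict inverse Monge property):
\[
m_{ij}+m_{i'j'}>m_{ij'}+m_{i'j}\qquad\text{whenever } i<i' \text{ and } j<j'.
\]
The matrix $(a_ib_j)$ has this property when $A$ and $B$ are listed in increasing order.

\begin{theorem}\label{thm:matrix}
Let $M$ be a strictly supermodular $n\times n$ matrix with $n\ge3\cdot10^9$. Then $|\Sig(M)|\ge N_n+1$, with equality if and only if $m_{ij}=c\,ij+u_i+v_j$ for some $c>0$ and some reals $u_i,v_j$.
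\end{theorem}

\subsection*{Proof overview}
As in \cite{P26,CDK1}, disjoint transpositions place a set of subset sums inside $\Sig(A,B)$. We select the transpositions greedily, following the approach of Erd\H{o}s--Heilbronn \cite{EH} and Olson \cite{Olson} to subset sums. In Section~\ref{sec:greedy} we show that logarithmically many of them can fill a finite group completely.

For real sets, we use this to run an induction based on the identity $N_n-N_{n-2}=(n-1)^2$. Let $d$ be the product of the diameters of $A$ and $B$. Putting back the extreme elements creates at least one new sum for each residue modulo $d$ attained by the inner elements. The greedy lemma supplies $(n-1)^2$ residues, except in one case where the sums split between two cosets and there is room to spare. This is done in Section~\ref{sec:peel}.

The group $\FF_p$ has no such quotients, so Theorem~\ref{thm:field} needs another argument. In Section~\ref{sec:inverse} we show that a counterexample is mostly contained in a pair of short progressions. In Section~\ref{sec:runs} we lift it to the integers and find $N_n+n$ consecutive sums.

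\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. The $k$-fold sumset of $Q$ is $kQ$, and the dilate of $Q$ by $u$ is $u\cdot Q$. Logarithms are natural. Constants in $O(\cdot)$ and $\ll$ are absolute unless a subscript is shown, and $o(\cdot)$ refers to $n\to\infty$, uniformly in the field and the sets.

\section{A greedy lemma for disjoint swaps}\label{sec:greedy}

Let $M$ be a matrix with entries in an abelian group, and put
\[
\Delta(i,i';j,j'):=m_{ij}+m_{i'j'}-m_{ij'}-m_{i'j}.
\]
Let $P(M)$ be the set of all these values, so that $0\in P(M)=-P(M)$, and let $\Lambda(M)$ be the group it generates. For $M=(a_ib_j)$ we get the set $P(A,B):=(A-A)(B-B)$. A \emph{swap} is a $2\times2$ submatrix, and its \emph{increment} is the corresponding value of $\Delta$, taken with either sign. Submatrices are \emph{disjoint} if they share no row and no column.

We will use two simple facts about square matrices without further comment. First, $\Sig(M)$ lies in one coset of $\Lambda(M)$, because transpositions generate $S_n$. Second, if $L_1,\dots,L_r$ are disjoint square submatrices, then $\Sig(M)$ contains a translate of $\Sig(L_1)+\dots+\Sig(L_r)$. A swap with increment $g$ contributes a translate of $\{0,g\}$ to such a sum.

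We also need Kneser's theorem (see \cite[Chapter 5]{TV}): if $Q$ is finite and $H_0$ is the stabilizer of $kQ$, then $|kQ|\ge k|Q+H_0|-(k-1)|H_0|$. Suppose that $0\in Q$. Then either $Q\subset H_0$, in which case $kQ$ is the group $\langle Q\rangle$, or $|Q+H_0|\ge2|H_0|$. Hence
\begin{equation}\label{eq:kneser}
|kQ|\ \ge\ \min\Bigl\{|\langle Q\rangle|,\ \frac{k+1}{2}|Q|\Bigr\}.
\end{equation}
In a field, a nontrivial additive subgroup has at least $p$ elements, so
\begin{equation}\label{eq:CD}
|kQ|\ \ge\ \min\{p,\ k(|Q|-1)+1\}.
\end{equation}

\subsection*{Algorithm}
Start with $M_0=M$ and $X_0=\{0\}$. Given $M_t$ and $X_t$, choose a swap of $M_t$ whose increment $g$ maximizes $|X_t+\{0,g\}|$. Set $X_{t+1}=X_t+\{0,g\}$, and delete the rows and columns of this swap to form $M_{t+1}$. Write $x_t=|X_t|$. If $M$ is square, then $|\Sig(M)|\ge x_t$ for every $t$.

The first lemma is the averaging argument of \cite{EH,Olson}.

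\begin{lemma}\label{lem:step}
If $|kP(M_t)|\ge s>0$, then $x_{t+1}-x_t\ge \dfrac{x_t}{k}\Bigl(1-\dfrac{x_t}{s}\Bigr)$.
\end{lemma}

\begin{proof}
The function $\lambda(g)=|(X_t+g)\setminus X_t|$ is even and subadditive. Since $\sum_g|(X_t+g)\cap X_t|=x_t^2$, some $g\in kP(M_t)$ has $\lambda(g)\ge x_t-x_t^2/s$. Write $g$ as a sum of $k$ elements of $P(M_t)$. At one of them, $\lambda$ is at least $\lambda(g)/k$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $k,s,T$ be positive integers with $(1+1/k)^T\ge s^2$, and let $M$ have more than $2T$ rows and columns. Suppose that $|kP(L)|\ge s$ whenever $L$ is obtained from $M$ by deleting $r$ rows and $r$ columns with $r\le2T$. Then $x_T\ge s$.
\end{lemma}

\begin{proof}
Suppose that $x_T<s$, and put $y_t=x_t/(s-x_t)$ for $t\le T$. By Lemma~\ref{lem:step},
\[
\frac{y_{t+1}}{y_t}\ \ge\ \frac{1+\frac1k-\frac{x_t}{ks}}{1-\frac{x_t}{ks}}\ \ge\ 1+\frac1k.
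\]
This is impossible, since $y_0=1/(s-1)$ and $y_T\le s-1$.
\end{proof}

We end the section with the well-known computation for progressions.

\begin{lemma}\label{lem:AP}
For $n\ge4$, the set $\Sig([n],[n])$ consists of $N_n+1$ consecutive integers.
\end{lemma}

\begin{proof}
The largest and smallest sums differ by $N_n$. For $n=4$, the permutations
\[
4321,\ 3421,\ 3412,\ 2431,\ 2341,\ 2413,\ 1432,\ 1342,\ 2143,\ 1243,\ 1234
\]
give $20,21,\dots,30$. Let $n\ge5$. By induction, the permutations with $\pi(n)=n$ give the top $N_{n-1}+1$ integers of the range, and those with $\pi(n)=1$ give the bottom $N_{n-1}+1$. These cover the range because $2N_{n-1}\ge N_n$.
\end{proof}

\section{Proof of Theorems \ref{thm:real} and \ref{thm:matrix}: Peeling off the border}\label{sec:peel}

In this section all matrices are square and strictly supermodular. For $M$ of order $n$, define
\[
\gamma_{ij}:=\Delta(i,i+1;j,j+1)>0,\qquad d(M):=\Delta(1,n;1,n)=\sum_{i,j<n}\gamma_{ij}.
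\]
Every submatrix $L$ has $d(L)\le d(M)$. Let $M^\circ$ be $M$ without its first and last rows and columns. Then $\Sig(M)$ contains a translate of $\Sig(M^\circ)+\{0,d(M)\}$. Adding $d(M)$ to the largest element of $\Sig(M^\circ)$ in a residue class modulo $d(M)$ produces a new element, so
\begin{equation}\label{eq:peel}
|\Sig(M)|\ \ge\ |\Sig(M^\circ)|+|\Sig(M^\circ)\bmod d(M)|.
\end{equation}
This way of counting is standard; it is used for subset sums in \cite{CDK2}.

The next lemma adapts the smallest-gap argument of \cite[Lemma 5.1]{P26}. A similar argument is attributed to Garaev in \cite{RRS}.

\begin{lemma}\label{lem:two}
If $M$ has order $m$, then $2P(M)$ has at least $(m-1)^2$ elements in $[0,d(M))$.
\end{lemma}

\begin{proof}
Put $r_i=\sum_j\gamma_{ij}$, and choose $s$ with $r_s$ minimal. For $1\le i,j\le m-1$, consider
\[
\Delta(1,i;1,m)+\Delta(s,s+1;1,j).
\]
The first term is $r_1+\dots+r_{i-1}$. The second is strictly increasing in $j$ and lies in $[0,r_s)\subset[0,r_i)$. So these numbers are distinct and lie in $[0,d(M))$.
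\end{proof}

Let $h(M)$ be the order, possibly infinite, of the group $\Lambda(M)/d(M)\ZZ$. The inductive step is as follows.

\begin{proposition}\label{prop:peel}
If $M$ has order $n\ge2000$, then
\[
|\Sig(M)|\ \ge\ |\Sig(M^\circ)|+\min\{h(M),n^2\}.
\]
\end{proposition}

\begin{proof}
Let $T_1=\lceil10\log n\rceil$, $T_2=\lceil26\log n\rceil$ and $m_0=n-4-2T_2$. Both $(3/2)^{T_1}$ and $(7/6)^{T_2}$ are at least $n^4$, and
\[
m_0-2T_1-1\ \ge\ n-9-72\log n\ \ge\ 0.71n\ >\ n/\sqrt2 .
\]
We first claim that
\begin{equation}\label{eq:half}
|\Sig(L)\bmod d'|\ \ge\ n^2/2\qquad\text{if $L$ has order at least $m_0$ and $d'\ge d(L)$.}
\end{equation}
Indeed, Lemma~\ref{lem:two} gives $|2P(L')\bmod d'|\ge n^2/2$ for every submatrix $L'$ of $L$ of order at least $m_0-2T_1$. So Lemma~\ref{lem:fill} applies in $\RR/d'\ZZ$, with $k=2$, $s=\lceil n^2/2\rceil$ and $T=T_1$.

Write $d=d(M)$ and $H=\Lambda(M)/d\ZZ$.

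\smallskip
\emph{Case 1: $\Lambda(M^\circ)\ne\Lambda(M)$.} Take a swap of $M$ with increment outside $\Lambda(M^\circ)$, and a submatrix $L$ of $M^\circ$ of order $n-4$ disjoint from it. Then $\Sig(M)$ contains two translates of $\Sig(L)$ that lie in different cosets of $\Lambda(M^\circ)$. It also contains a translate of $\Sig(M^\circ)$, which lies in a single coset. Hence $|\Sig(M)|\ge|\Sig(M^\circ)|+|\Sig(L)|$. Applying \eqref{eq:peel} to $L$ and \eqref{eq:half} to $L^\circ$ gives $|\Sig(L)|\ge n^2$.

\smallskip
\emph{Case 2: $\Lambda(M^\circ)=\Lambda(M)$, and for some submatrix $L'$ of $M^\circ$ of order at least $m_0+2$, the image $H'$ of $\Lambda(L')$ in $H$ is a proper subgroup.} Take a swap of $M^\circ$ whose increment modulo $d$ is outside $H'$, and a submatrix $L$ of $L'$ of order $m_0$ disjoint from it. Modulo $d$, the set $\Sig(M^\circ)$ contains two translates of $\Sig(L)$ in different cosets of $H'$. By \eqref{eq:half} it has at least $n^2$ residues, and \eqref{eq:peel} finishes this case.

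\smallskip
\emph{Case 3: $\Lambda(L)$ maps onto $H$ for every submatrix $L$ of $M^\circ$ of order at least $m_0+2$.} For each such $L$, the set $Q=2P(L)\bmod d$ generates $H$ and has at least $n^2/2$ elements. By \eqref{eq:kneser}, $|3Q|\ge s:=\min\{|H|,n^2\}$. Lemma~\ref{lem:fill}, with $k=6$ and $T=T_2$, gives $|\Sig(M^\circ)\bmod d|\ge s$. We conclude by \eqref{eq:peel}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:real} and \ref{thm:matrix}]
Call $M$ \emph{uniform} if all the $\gamma_{ij}$ are equal, that is, if $m_{ij}=c\,ij+u_i+v_j$. The matrix $(a_ib_j)$ is uniform exactly when $A$ and $B$ are both progressions. By Lemma~\ref{lem:AP}, a uniform matrix of order $k\ge4$ has exactly $N_k+1$ sums.

Let $L$ be nonuniform of order $k$. If $h(L)$ is finite, then $\Lambda(L)=u\ZZ$ for some $u>0$, and $h(L)=\sum\gamma_{ij}/u$. This is a sum of $(k-1)^2$ positive integers that are not all equal, so $h(L)\ge(k-1)^2+1$. If $L$ has the form $(a_ib_j)$, then $\gamma_{ij}=(a_{i+1}-a_i)(b_{j+1}-b_j)$, so one row or column of $(\gamma_{ij})$ exceeds another in every entry. In that case $h(L)\ge(k-1)^2+(k-1)$. Both bounds also hold when $h(L)=\infty$.

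Now let $M$ be nonuniform of order $n$. For $k\equiv n\pmod2$, let $M^{(k)}$ be its central submatrix of order $k$, and put
\[
e_k:=|\Sig(M^{(k)})|-N_k-1.
\]
Set $c_k=k-1$ in the setting of Theorem~\ref{thm:real}, and $c_k=1$ in that of Theorem~\ref{thm:matrix}. We have to show that $e_n\ge c_n$. Since $N_k-N_{k-2}=(k-1)^2$, Proposition~\ref{prop:peel} gives
\[
e_k\ \ge\ e_{k-2}+c_k\qquad\text{if $k\ge2000$ and $M^{(k)}$ is nonuniform.}
\]
Choose $k_0\in\{1998,1999\}$ with $k_0\equiv n\pmod 2$. If $M^{(k)}$ is uniform for some $k\ge k_0$, start from the largest such $k$. There $e_k=0$, and we get $e_n\ge c_n$. Otherwise, start from $e_{k_0}\ge-N_{1999}>-1.4\cdot10^9$. For Theorem~\ref{thm:real} this gives
\[
e_n\ >\ \frac{n^2-k_0^2}{4}-1.4\cdot10^9\ >\ n-1\qquad(n\ge10^5).
\]
For Theorem~\ref{thm:matrix} it gives $e_n>(n-k_0)/2-1.4\cdot10^9>1$, as $n\ge3\cdot10^9$.
\end{proof}

\section{Few dot products force short progressions}\label{sec:inverse}

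In this section $\FF$ is a finite field of characteristic $p$. From now on, an interval $[x,y]$ denotes the set of integers in it, or the image of that set in $\FF$. We use two known results.

\begin{theorem}[Roche-Newton--Rudnev--Shkredov \cite{RRS}]\label{thm:RRS}
If $p$ is odd and $Z,U,V\subset\FF$ are nonempty, then
\[
|Z+UV|\ \gg\ \min\Bigl\{\sqrt{|Z||U||V|},\ \frac{|Z||U||V|}{\max\{|Z|,|U|,|V|\}},\ p\Bigr\}.
\]
\end{theorem}

\begin{theorem}[Freiman \cite{Freiman}]\label{thm:Freiman}
Let $S$ be a finite subset of $\ZZ^r$, or a subset of $\FF_p$ with $|S|<p/35$. If $|2S|\le2.4|S|-3$, then $S$ lies in an arithmetic progression with at most $|2S|-|S|+1$ terms.
\end{theorem}

For $\FF_p$ this is Freiman's $2.4$-theorem. For $\ZZ^r$ it follows from his dimension lemma and his $3k-4$ theorem. We need a consequence for iterated sumsets; see \cite{Schoen} for a result of this kind in $\FF_p$.

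\begin{lemma}\label{lem:linear}
Let $K$ be a sufficiently large integer, and let $0\in Q\subset\FF$ with $|Q|\ge20$. Suppose that $|KQ|<p$ and $|KQ|\le K^{1.1}|Q|$. Then $Q\subset u\cdot[-W,W]$ for some $u\ne0$, where $W=6|KQ|/K$.
\end{lemma}

\begin{proof}
For $k\le K$, applying \eqref{eq:CD} to $\lfloor K/k\rfloor$ copies of $kQ$ gives $|kQ|\le3k|KQ|/K$. There is a power of two $k\le K/3000$ for which $S=kQ$ satisfies $|2S|\le2.2|S|$. Otherwise we would have $|KQ|\ge(K/3000)^{\log_22.2}|Q|$, which is impossible since $\log_22.2>1.1$. Note that $|S|<p/1000$.

Choose an $\FF_p$-linear map $\varphi:\FF\to\FF_p$ uniformly at random. The expected number of unordered pairs in $S$ that it identifies is less than $|S|/2000$. Hence at least nine tenths of these maps satisfy $|\varphi(S)|\ge0.995|S|$, and for them
\[
|2\varphi(S)|\ \le\ 2.2|S|\ \le\ 2.4|\varphi(S)|-3.
\]
By Theorem~\ref{thm:Freiman}, each such map has a nonzero multiple that sends $S$ into $[-2|S|,2|S|]$. These maps are too numerous to lie in a proper subspace of the dual of $\FF$. So there are coordinates $\FF\cong\FF_p^r$ in which $S\subset[-2|S|,2|S|]^r$. As $8|S|<p$, lifting $S$ to this box in $\ZZ^r$ preserves $|2S|$. A second application of Theorem~\ref{thm:Freiman} gives $S\subset u\cdot[-2|S|,2|S|]$ for some $u\neq0$.

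Finally, write $q\in Q$ as $uy$ with $|y|\le2|S|$. All of $q,2q,\dots,kq$ belong to $S$. Since $6|S|<p$, induction on $j$ shows that $|jy|\le2|S|$ for $j\le k$. Thus $|y|\le2|S|/k\le W$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $n$ be large, and let $A,B\subset\FF$ be $n$-element sets with $|\Sig(A,B)|<\min\{p,n^3\}$. Then each of $A$ and $B$ has at least $n-2n/\log n$ elements in an arithmetic progression with $O(n\log^2n)$ terms.
\end{proposition}

\begin{proof}
Put $s=\min\{p,n^3\}$, $T=\lfloor n/\log n\rfloor$ and $K=\lfloor n/(20\log^2n)\rfloor$. Then $(1+1/K)^T\ge n^6\ge s^2$. By Lemma~\ref{lem:fill}, there are $A'\subset A$ and $B'\subset B$ of the same size $m\ge n-2T$ such that $P=P(A',B')$ satisfies
\[
|KP|<s.
\]
In particular $p>|P|\ge m$, so $p$ is odd. Translate $A$ and $B$ so that $0\in A'\cap B'$. Then $A'B'\subset P$, and Theorem~\ref{thm:RRS} gives
\[
|(j+1)P|\ \gg\ \min\{m|jP|^{1/2},\ m^2,\ p\}\qquad(j\ge1).
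\]
By \eqref{eq:CD} we have $|5P|\ll p/K$, so the minimum is not $p$ when $j\le4$. Four iterations yield $|5P|\gg n^{31/16}$. Since $1.1+31/16>3$, Lemma~\ref{lem:linear} applies to $Q=5P$ with $\lfloor K/5\rfloor$ summands. We obtain
\[
A'B'\subset u\cdot[-W,W],\qquad W:=40s/K\ll n^2\log^2n.
\]

Dilate $B$ so that $1\in B'$, and then dilate $A$ so that $u=1$. It follows that $A'\subset\FF_p$, and then that $B'\subset\FF_p$. Let $k=\lfloor p/(6W)\rfloor\gg K$. For $x\in kA'$ and $y\in B'$ we have $xy\in[-p/6,p/6]$. By Cauchy--Schwarz and Parseval's identity,
\[
\tfrac12\,m|kA'|\ \le\ \Bigl|\sum_{x\in kA'}\sum_{y\in B'}e^{2\pi ixy/p}\Bigr|\ \le\ \sqrt{pm|kA'|}.
\]
Therefore $|kA'|\le4p/m\ll kn\log^2n$. This is less than both $p$ and $k^{1.1}m$, so Lemma~\ref{lem:linear} puts $A'$ in a progression with $O(n\log^2n)$ terms. The same argument applies to $B'$.
\end{proof}

\section{Proof of Theorem \ref{thm:field}: Building a long run}\label{sec:runs}

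A \emph{run of length $y$} is a set of $y+1$ consecutive integers. It occupies $\min\{p,y+1\}$ residues modulo $p$. We take all integer increments to be positive, and we extend runs by the following rule: if $X$ contains a run of length $y$ and $0<g\le y$, then $X+\{0,g\}$ contains a run of length $y+g$.

\subsection*{A short run from few swaps}
Let $n$ be large and $D=\lceil\log^3n\rceil$. A \emph{core} is a set of at least $n/2$ integers, of diameter at most $Dn$, whose differences still generate $\ZZ$ after any $\sqrt n$ or fewer elements are deleted.

\begin{lemma}\label{lem:seed}
If $A'$ and $B'$ are cores, then $(A',B')$ has $O(\log^{19}n)$ disjoint swaps such that the subset sums of their increments contain a run of length $D^2n^2$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/6\rfloor$. The differences between the $m$ largest and the $m$ smallest elements of $A'$ lie in $[m,Dn]$. So some difference $u$ is attained by $\gg n/D$ of these pairs, and those pairs are disjoint. Choose $v$ for $B'$ in the same way, and put $q=uv$. Then $n^2\ll q\le D^2n^2$, and there are $\gg n/D$ disjoint swaps with increment $q$.

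Delete at most $\sqrt n$ elements from each core, leaving $A''$ and $B''$. The set $P=P(A'',B'')$ generates $\ZZ$. By Lemma~\ref{lem:two}, $2P$ has $\gg n^2$ elements in $[0,D^2n^2]$, and hence $\gg n^2/D^2$ residues modulo $q$. By \eqref{eq:kneser}, $kP$ covers $\ZZ/q\ZZ$ for some $k\ll D^4$ that does not depend on the deleted elements. Lemma~\ref{lem:fill} now gives $T\ll D^4\log n$ disjoint swaps whose set of subset sums $X\subset[0,TD^2n^2]$ meets every class modulo $q$.

Add $R=\lceil(T+1)D^2n^2/q\rceil\ll D^6\log n$ further disjoint swaps with increment $q$. The set $X+\{0,q,\dots,Rq\}$ contains $[TD^2n^2,Rq]$, which is long enough.
\end{proof}

\subsection*{Nested swaps}
Consider two sets of $m$ integers. A \emph{level} is an integer $0<k<m$ with $k\equiv m-1\pmod2$. For each level $k$, let $\ell_k$ and $\ell_k'$ be the diameters of the middle $k+1$ elements of the two sets. The endpoints of these middle parts form a swap with increment $\ell_k\ell_k'$, and these \emph{nested swaps} are disjoint. The numbers $\ell_k-k$ and $\ell_k'-k$ are nonnegative and nondecreasing in $k$. Sums indexed by $k$ will run over levels; in particular $\sum_kk^2=N_m$.

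\begin{proof}[Proof of Theorem \ref{thm:field}]
Invertible affine changes of $A$ and of $B$ preserve $|\Sig(A,B)|$, so the statement about progressions follows from Lemma~\ref{lem:AP}. Suppose that $n$ is large, that $A$ and $B$ are not both progressions, and that
\begin{equation}\label{eq:contra}
|\Sig(A,B)|<\min\{p,N_n+n\}.
\end{equation}

We may assume that $\FF$ is finite. To see this, take the ring generated by $A\cup B$ and the inverses of all nonzero elements $x-y$ and $x-2y+z$ with $x,y,z\in A\cup B$. In characteristic zero, invert $(n^3)!$ as well. This ring is finitely generated, so its quotient by a maximal ideal is a finite field. The images of $A$ and $B$ still have $n$ elements, are not both progressions, and satisfy \eqref{eq:contra}.

\smallskip
\emph{Step 1: most elements lie in $[n]$.} By Proposition~\ref{prop:dense}, after affine changes there are sets of integers $A',B'\subset[0,Dn]$ of size $n-o(n)$ that reduce injectively into $A$ and $B$. If $A'$ is not a core, delete at most $\sqrt n$ elements so that the rest lie in one class modulo some $r\ge2$. Then translate and divide by $r$, applying the same map to $A$; injectivity ensures that $p\nmid r$. Each round at least halves the diameter, so there are $O(\log n)$ rounds. We may thus assume that $A'$ and $B'$ are cores of size $n-o(n)$. Fix swaps as in Lemma~\ref{lem:seed}, and call them the \emph{seed}.

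Choose $U\subset A'$ and $V\subset B'$ of the same size $m=n-o(n)$, avoiding the seed. Each nested increment of $(U,V)$ is at most $D^2n^2$, so all of them can be added to the run of the seed. By \eqref{eq:contra}, $\sum_k\ell_k\ell'_k<N_n+n$. Hence
\[
\sum_k k\bigl((\ell_k-k)+(\ell_k'-k)\bigr)\ \le\ N_n+n-N_m=o(n^3).
\]
By monotonicity, some level $k=n-o(n)$ has $\ell_k,\ell_k'\le k+o(n)$. After integer translations, $U$ and $V$ each have $n-o(n)$ elements in $[n]$. All elements of the cores then have size $O(Dn)$.

\smallskip
\emph{Step 2: lifting the other elements.} Let $x\in A$ lie outside the image of $A'$, and fix $a\in U\cap[n]$. Each integer $1\le j\le n/2$ is a difference $b-b'$ of elements of $V$. The swap on $x,a$ and $b,b'$ has increment $j(x-a)$. It avoids the seed and all but at most three of the nested swaps of $(U,V)$. The swaps it avoids produce a run of length $y:=N_m-3n^2=N_n-o(n^3)$. So $\Sig(A,B)$ contains a translate of
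\[
[0,y]\ \cup\ \bigl([0,y]+j(x-a)\bigr).
\]
By \eqref{eq:contra}, $p>y+1$ and the two parts intersect. Thus $j(x-a)$ is the image of an integer $z_j$ with $|z_j|\le y$, and the union is the image of a run of length $y+|z_j|$. Using \eqref{eq:contra} again gives $|z_j|=o(n^3)$. Since $p\gg n^3$, the congruences $z_{j+1}\equiv z_j+z_1\pmod p$ are equalities. Taking $j=\lfloor n/2\rfloor$ gives $|z_1|=o(n^2)$.

The same argument applies to $B$. From now on we regard $A$ and $B$ as sets of integers of absolute value $o(n^2)$ that contain the cores. They are not both intervals. To contradict \eqref{eq:contra}, we will find a run of length $N_n+n-1$ in the integer set $\Sig(A,B)$.

\smallskip
\emph{Step 3: making all increments $o(n^3)$.} Let $\ell_k,\ell_k'$ now refer to the nested swaps of $(A,B)$. Only $o(n)$ elements lie outside $[n]$, so $\ell_k,\ell_k'\le n$ except at the top $o(n)$ levels. Call $k$ \emph{wide} if $\max\{\ell_k,\ell_k'\}>3n$. The wide levels are the top $t$ levels for some $t=o(n)$.

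Give each wide level $k$ the partner $k^*=k-2t$, which is not wide and exceeds $0.9n$. Exchange the pairs from $B$ between these two swaps. Their increments become
\[
g_k=\ell_k\ell'_{k^*},\qquad g_{k^*}=\ell_{k^*}\ell_k'.
\]
Both are $o(n^3)$ and one exceeds $2.7n^2$, so $g_k+g_{k^*}\ge k^2+(k^*)^2+n$. At every other level, keep the increment $g_k=\ell_k\ell'_k\ge k^2$. We now have disjoint swaps with $g_k=o(n^3)$ for all $k$, with $g_k=\ell_k\ell_k'\le n^2$ for $k\le0.9n$, and with
\begin{equation}\label{eq:gain}
\sum_{k>0.9n}(g_k-k^2)\ \ge\ n-1.
\end{equation}
When $t=0$, \eqref{eq:gain} holds because $A$ or $B$ is not an interval, so that $g_{n-1}\ge n(n-1)$.

\smallskip
\emph{Step 4: the run.} Let $w$ be the value of $\max\{\ell_k,\ell_k'\}-k$ at the largest level $k\le n/2$.

Suppose first that $w>n^{1/10}$. Discard the swaps of Step 3 that meet the seed, together with their partners. Add the others to the run of the seed, in increasing order of $k$. Those with $k\le0.9n$ can be added because $g_k\le n^2$. The run then has length $\gg n^3$, so the rest can be added too. Since $g_k\ge k^2+wk$ for $n/2<k\le0.9n$, the final length is at least
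\[
N_n+cwn^2-O(n^2\log^{19}n)\ >\ N_n+n,
\]
where $c>0$ is absolute.

Suppose now that $w\le n^{1/10}$. Here we do not use the seed. Let $r$ be the least level with $r\ge\sqrt n$. The middle $r+1$ elements of $A$ miss at most $w$ points of the interval they span, so they include $\gg n^{2/5}$ consecutive integers. The same holds for $B$. By Lemma~\ref{lem:AP}, the dot products of these two middle parts contain a run of length $y_0\gg n^{6/5}$. If $\ell_r=\ell_r'=r$, we take $y_0=N_{r+1}$.

Add the increments $g_k$ with $k>r$ in increasing order of $k$. For $k\le n/2$ we have $g_k\le(k+w)^2\le4k^2$, while the current run has length at least $y_0+(N_{k-1}-N_{r+1})$. This exceeds $4k^2$: use the first term if $k\le2r$, and the second if $k>2r$. After these levels the run has length $\gg n^3$, so all remaining increments can be added. The final length is
\[
y_0+\sum_{k>r}g_k=N_n+(y_0-N_{r+1})+\sum_{k>r}(g_k-k^2).
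\]
If $\ell_r=\ell_r'=r$, this is at least $N_n+n-1$ by \eqref{eq:gain}. Otherwise $g_k\ge k^2+k$ for $r<k\le0.9n$. Then the last sum is $\gg n^2$ while $N_{r+1}\ll n^{3/2}$, so the length exceeds $N_n+n$. In every case we contradict \eqref{eq:contra}.
\end{proof}

\section{Concluding remarks}

Carpenter, Defant and Kravitz \cite[Remark 2.3]{CDK1} conjectured the following extension of the cubic bound to several sets. It follows quickly from the greedy algorithm.

\begin{theorem}
Let $d\ge2$, and let $A_j=\{a_{j,1},\dots,a_{j,n}\}\subset\CC$ be $n$-element sets for $1\le j\le d$. As $\pi_1,\dots,\pi_d$ range over $S_n$, the sum $\sum_ia_{1,\pi_1(i)}\cdots a_{d,\pi_d(i)}$ takes $\gg_dn^{d+1}$ values.
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $d$. A swap now consists of two distinct elements $a_j,a_j'$ from each set. Exchanging $a_1$ and $a_1'$ in $a_1\cdots a_d+a_1'\cdots a_d'$ gives the increment $\pm(a_1-a_1')(a_2\cdots a_d-a_2'\cdots a_d')$. Run the algorithm of Section~\ref{sec:greedy} with these swaps for $\lfloor n/4\rfloor$ steps. At a given step, let $A_1',\dots,A_d'$ be the remaining sets, of size $m\ge n/2$. Let $P$ consist of $0$ and their increments, and put $R_j=(A_1'-A_1')\cdots(A_j'-A_j')$.

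If some of the elements $a_j,a_j'$ coincide, the expression for the increment still lies in $2P$: pass through a third tuple that differs from both in every coordinate. Expanding the product therefore gives $R_d\subset2^{d-1}P$.

Next we show that $|5^{j-1}R_j|\ge m^j$. This is clear for $j=1$. Given $Z=5^{j-1}R_j$, take $z\in Z-Z$ of largest modulus, a nonzero $\delta\in A_{j+1}'-A_{j+1}'$ of smallest modulus, and any $a\in A_{j+1}'$. The numbers $\delta x+2z(y-a)$, with $x\in Z$ and $y\in A'_{j+1}$, are distinct and lie in $5^jR_{j+1}$. This completes the induction.

Hence $|kP|\ge m^d$ for $k=10^{d-1}$. With $r=\lceil4x_t/m^d\rceil$, \eqref{eq:CD} gives $|rkP|\ge2x_t$. The proof of Lemma~\ref{lem:step} yields
\[
x_{t+1}-x_t\ \ge\ \frac{x_t}{2rk}\ \gg_d\ \min\{x_t,n^d\}.
\]
So $x_t\ge n^d$ after $O_d(\log n)$ steps, and each later step adds $\gg_dn^d$ values.
\end{proof}

We expect the inequality $|\Sig(A,B)|\ge\binom{n+1}{3}+1$ to hold for real sets of every size $n\ge4$, but we have not proved it for $4\le n<10^5$. It fails for $n=3$, where progressions give four values. Our thresholds have not been optimized. However, the proof of Proposition~\ref{prop:peel} spends a constant multiple of $\log n$ rows, so the smallest cases appear to need a different argument.

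\end{document}
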